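\documentclass[aps,prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[hidelinks]{hyperref}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Dark matter leakage through colliding bubble walls\\ during a first-order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bubble walls that generate the dark matter mass $M$ are expected to admit only a fraction $\sim\exp(-M/2\gamma T)$ of the dark matter particles, where $\gamma$ is the Lorentz factor of the wall and $T$ is the temperature. We show that this estimate misses a term that is not exponentially small. A particle reflected by one fast wall gains enough energy to cross the next. It reaches a neighbouring bubble with probability $\beta/(\beta+\Gamma)$, where $\beta$ is the inverse duration of the transition and $\Gamma$ is the rate at which the plasma absorbs the particle. At least a fraction $(2\gamma T/M)^2$ of this leak persists when the deceleration of the walls is included, whatever their tension. For walls of any constant speed, causality gives a similar floor. Under stated assumptions, and allowing later annihilation at the $s$-wave unitarity limit, filtering by fast walls can explain the observed density only for $M\lesssim4\times10^{8}$\,GeV, about ten orders of magnitude below the Planck scale.
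\end{abstract}

\maketitle

\noindent{\bf Introduction}
Unitarity limits the mass of dark matter (DM) that freezes out of a radiation bath to about 100\,TeV~\cite{GK}. Filtering was proposed as a way around this limit by Baker, Kopp and Long~\cite{BKL} for slow bubble walls, and by Chway, Jung and Shin (CJS)~\cite{CJS} for fast ones. The DM is massless outside the bubbles of a first-order transition and has a large mass $M$ inside them. The walls reflect all but the most energetic particles, and the plasma absorbs the reflected ones. CJS found an abundance suppressed by $\exp(-M/2\gamma T)$ and concluded that $M$ may reach the Planck scale.

The flux through a single wall has since been refined by numerical transport and by hydrodynamics~\cite{MT,JHL,Wada,LWW}. These refinements change the prefactor, and the temperature and velocity in the exponent, but the abundance remains exponentially small.

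Several related effects are known at the end of a transition. Relativistic walls carry shells of energetic particles, whose propagation and encounters with other walls were studied in Ref.~\cite{Shells}, and whose collisions can create heavier states~\cite{Bubbletron}. Quanta ejected by the walls of a confining transition can enter other bubbles~\cite{BGS}. Particles trapped in a shrinking pocket gain energy and can escape~\cite{KLX,Lewicki}, or leave a statistical asymmetry behind~\cite{Asadi}. To our knowledge, the contribution of the reflected shell to the abundance of filtered DM has not been computed.

In this letter we compute it. The result, Eq.~\eqref{main}, adds a power law to the exponential of CJS, and the power law dominates for heavy DM. We then show that neither the deceleration of the walls nor later annihilation removes it, and we derive an upper limit on $M$.
\\

\noindent{\bf Filtering effect}
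We keep the physical picture of CJS and make the absorption rate explicit. Our assumptions are the following.

(i) Bubbles nucleate at independent random points and expand at a common terminal speed $v$. The transition is short compared with the Hubble time $H^{-1}$.

(ii) The plasma ahead of the walls is at rest at temperature $T$, and the incident DM is thermal. A reflected particle of energy $k$ streams freely until the plasma absorbs it, at a rate $\Gamma(k)$ that does not increase with $k$. Every hard collision is counted as an absorption.

(iii) A particle that has crossed into a bubble stays in the broken phase.

We use Boltzmann statistics, so the DM density outside the bubbles is $n=g_\chi T^3/\pi^2$. Let $p$ be the normal momentum in the wall frame. Integrating the thermal flux over transverse momenta gives
\beq
dJ=\frac{g_\chi T}{4\pi^2\gamma}\,p\,e^{-\gamma(1-v)p/T}dp .
\eeq
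For $\gamma\gg1$ it is convenient to define
\beq
y=\frac{p}{2\gamma T},\qquad x=\frac{M}{2\gamma T}.
\eeq
The number of incident particles per unit swept volume is then
\beq
\frac{dJ}{\gamma v}=n\,y\,e^{-y}dy .
\label{spec}
\eeq
Those with $y>x$ are transmitted, which gives the result of CJS,
\beq
n_{\rm wall}=n\,w,\qquad w\equiv(1+x)e^{-x}.
\label{wall}
\eeq
We are interested in $x\gg1$. As in the benchmark of CJS, the DM supplies the pressure that balances the vacuum energy difference,
\beq
\Delta V=\int 2p\,dJ=8\gamma^2nT .
\label{balance}
\eeq

A particle with $y<x$ is reflected. In the plasma frame it leaves with energy
\beq
k\simeq2\gamma p=4\gamma^2Ty ,
\label{k}
\eeq
at an angle of order $\gamma^{-2}$ to the wall normal. It therefore travels just ahead of the wall until it is absorbed or meets another bubble.
\\

\noindent{\bf Bubble collisions}
Let $I(t)$ be the mean number of nucleation events whose bubbles would have covered a given point by time $t$. The false-vacuum fraction is $F=e^{-I}$~\cite{GW}. We define
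\beq
\beta_*=\int dt\,F\dot I^{\,2}.
\label{betastar}
\eeq
For the usual history $I\propto e^{\beta t}$, one has $\beta_*=\beta\int Ie^{-I}dI=\beta$. For any history that completes in a time $\Delta t$, the Cauchy--Schwarz inequality gives $\beta_*\Delta t\ge(\int|\dot F|F^{-1/2}dt)^2=4$.

In this section the walls keep their speed, and we take $\gamma\to\infty$ at fixed $x$. A point then lies in the false vacuum exactly when its past light cone contains no nucleation event. A particle reflected at time $t_1$ follows a light ray. The past light cones of the points on this ray are nested, and nucleation in disjoint regions is independent. The probability that the ray has met no other bubble by time $t$ is therefore $F(t)/F(t_1)$. The probability that it first meets one during $dt$ is
\beq
\frac{F(t)}{F(t_1)}\,\dot I(t)\,dt .
\label{hit}
\eeq

Next we check that the particle crosses this second wall. Let $\vec n_1$ and $\vec n_2$ be the outward normals of the two walls, and set $\zeta=|\vec n_1-\vec n_2|/2$. For isotropic normals, $\zeta^2$ is uniform on $[0,1]$. Encounters are weighted by the relative velocity $1-\vec n_1\cdot\vec n_2=2\zeta^2$, so for them $\zeta^2$ has density $2\zeta^2$. The normal momentum in the frame of the second wall is
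\beq
q=\gamma k\,(v-\vec n_1\cdot\vec n_2)\simeq8\gamma^3Ty\,\zeta^2 .
\label{q}
\eeq
Thus $q>M$ whenever $y\zeta^2>\eta\equiv x/4\gamma^2$. The probability of a second reflection is $\min(1,\eta^2/y^2)$, which vanishes as $\gamma\to\infty$. Below we use $\gamma\ge10$ and $x\le62$. Second reflections then change the leak by less than ten per cent, and we neglect them.\footnote{We also neglect scattering between the two approaching shells. They cross in a time of order $1/\gamma^2\Gamma$, and for a cross section falling as the inverse squared collision energy the optical depth is of order $\gamma^{-2}$.}

The volume fraction swept during $dt_1$ is $F(t_1)\dot I(t_1)dt_1$. We multiply it by Eqs.~\eqref{spec} and \eqref{hit} and by the survival probability $e^{-\Gamma(t-t_1)}$. The factors $F(t_1)$ cancel, and the density that enters at collisions is
\begin{align}
n_{\rm col}=n\int_0^x\!dy\,ye^{-y}&\int dt\,F(t)\dot I(t)\nonumber\\
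\times&\int_{-\infty}^{t}\!dt_1\,\dot I(t_1)\,e^{-\Gamma(t-t_1)} .
\label{general}
\end{align}
For $I\propto e^{\beta t}$ the innermost integral is $\beta I(t)/(\beta+\Gamma)$, and $\int F\dot I I\,dt=1$. The total density inside the bubbles is therefore
\beq
\boxed{\;\frac{n_{\rm in}}{n}=(1+x)e^{-x}+\int_0^x\!\frac{\beta\,y\,e^{-y}\,dy}{\beta+\Gamma(4\gamma^2Ty)}\;}
\label{main}
\eeq
For $\Gamma\to\infty$ this reduces to Eq.~\eqref{wall}. For $\Gamma\to0$ it gives $n_{\rm in}=n$, as particle conservation requires.

Filtering presupposes that reflected particles are absorbed on a time scale much shorter than the transition. We assume this from now on. For any nucleation history, Eq.~\eqref{general} then becomes
\beq
n_{\rm col}=\beta_*N,\qquad N=n\int_0^x\frac{y\,e^{-y}}{\Gamma}\,dy .
\label{fast}
\eeq
Here $N$ is the number of reflected particles per unit area in the shell ahead of a wall, and $\beta_*$ is the wall area destroyed in collisions per unit volume. Raising $M$ at fixed $\gamma$ and $T$ does not reduce this term, as long as $\eta\ll1$.
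\\

\noindent{\bf Wall deceleration}
The shell pushes on the wall that it crosses, and its pressure can exceed $\Delta V$. A light wall could be stopped before the whole shell has entered. The front of the shell is dilute, however, and we now show that it always gets through.

Label a layer of the shell by the time $\ell$ since its reflection. It lies a distance $(1-v)\ell$ ahead of its parent wall, and contains
\beq
dN=n\,y\,e^{-y}e^{-\Gamma\ell}\,dy\,d\ell
\label{layer}
\eeq
particles per unit area. The second wall meets the oldest layers first.\footnote{When a layer of age $\ell$ was emitted, its parent wall had met only layers of age at least $4\gamma^2\zeta^2\ell$ from the opposite shell. These are negligible, so Eq.~\eqref{layer} is not affected by the deceleration of the parent.}

Let $f$ be the distribution function in the layer. The quantity $\Phi=g_\chi\int d^3p\,f/[(2\pi)^3E]$ is Lorentz invariant. In the frame of the parent wall it equals $\int dJ\,e^{-\Gamma\ell}/p$, so
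\beq
\Phi=\frac{n}{2T}\,S(\ell),\qquad S(\ell)=\int_0^xe^{-y}e^{-\Gamma\ell}dy .
\eeq
A particle with normal momentum $q$ gives the second wall a momentum $\Delta q=2q$ if $q<M$. If $q>M$ it gives $\Delta q=q-\sqrt{q^2-M^2}\le M^2/q$. In both cases $q\,\Delta q\le2M^2$. At any wall speed, the pressure of the layer therefore obeys
\beq
P_{\rm sh}=g_\chi\!\int\!\frac{d^3p\,f}{(2\pi)^3E}\,q\,\Delta q\le2M^2\Phi=\frac{x^2S(\ell)}{2}\,\Delta V,
\label{psh}
\eeq
where we used Eq.~\eqref{balance}. The function $S$ decreases to zero. Define $\ell_*$ by $S(\ell_*)=x^{-2}$. All layers with $\ell\ge\ell_*$ have $P_{\rm sh}\le\Delta V/2$.

A boost along $\vec n_1+\vec n_2$ makes the two walls parallel, so the motion is one-dimensional. Let $\psi$ be the rapidity of the second wall in this frame, $\tau$ its proper time and $\sigma_w$ its tension. Let $\gamma_2$ be its Lorentz factor relative to the plasma, which increases with $\psi$. By Eq.~\eqref{balance} the thermal pressure is $\Delta V\gamma_2^2/\gamma^2$, so
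\beq
\sigma_w\frac{d\psi}{d\tau}=\Delta V\Big(1-\frac{\gamma_2^2}{\gamma^2}\Big)-P_{\rm sh}.
\eeq
While $P_{\rm sh}\le\Delta V/2$, the right-hand side is non-negative whenever $\gamma_2\le\gamma/\sqrt2$. The wall thus keeps $\gamma_2\ge\gamma/\sqrt2$, whatever $\sigma_w$ is. Equation~\eqref{q} is reduced by at most $\sqrt2$, and the layers with $\ell\ge\ell_*$ are transmitted.

The number of particles in those layers is
\beq
N_*=n\int_0^x\frac{y}{\Gamma}\,e^{-\Gamma\ell_*}\,e^{-y}dy .
\eeq
Both $y/\Gamma$ and $e^{-\Gamma\ell_*}$ are non-decreasing in $y$. By Chebyshev's integral inequality, the mean of their product is at least the product of their means. The weight $e^{-y}dy$ has total mass below one, so $N_*\ge N S(\ell_*)=N/x^2$. We conclude that
\beq
n_{\rm col}=\epsilon\,\beta_*N,\qquad \epsilon\ge x^{-2},
\label{eps}
\eeq
with $\epsilon=1$ for walls that keep their speed.
\\

\noindent{\bf Walls of arbitrary speed}
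A leak is present at any constant $v$. For this argument we replace (ii) by two weaker conditions. DM is created in the false vacuum at a rate per volume of at least $Q$, and each particle annihilates at a rate of at most $\Gamma_a$. Elastic scattering and the reflectivity of the walls are arbitrary. We take $\beta_*\ll v^2\Gamma_a$, so that the walls are planar on the relevant scales.

We first need the area of the faces along which bubbles meet. At a fixed point, the arrival times $t_i$ of the walls form a Poisson process of intensity $\dot I$, and $\vec\nabla t_i=\vec n_i/v$. A face is a surface on which the first two arrivals coincide. Its area per unit volume is the mean of $\delta(t_1-t_2)|\vec\nabla(t_1-t_2)|$ over unordered pairs with no earlier arrival, which is
\beq
dA=\frac12\int dt\,F\dot I^{\,2}\,\frac{2\zeta}{v}\,d\zeta^2=\frac{\beta_*}{v}\,\zeta\,d\zeta^2 .
\label{area}
\eeq
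For simultaneous nucleation at number density $\rho$, the total is $2.91\rho^{1/3}$, the known Poisson--Voronoi value~\cite{Meijering}.

Now consider one pair of walls. Set $c=\sqrt{1-\zeta^2}$, and take coordinates $X$ along $\vec n_1+\vec n_2$ and $Z$ along $\vec n_1-\vec n_2$. The false vacuum is the wedge
\beq
\xi\equiv cX-vt>\zeta|Z| .
\eeq
If $c<v$, the edge of the wedge moves faster than light, and $d\xi/dt\le-(v-c)$ along every trajectory. A particle created at $\xi$ must then enter a bubble within a time $\xi/(v-c)$, unless it annihilates first.

Per unit area of the face $Z=0$, the spacetime volume in $d\xi$ is $2\xi\,d\xi/\zeta v$. The number that enters per unit face area is therefore at least
\beq
\int_0^\infty\!\frac{2Q\,\xi\,d\xi}{\zeta v}\,e^{-\Gamma_a\xi/(v-c)}=\frac{2Q(v-c)^2}{\zeta v\,\Gamma_a^2}.
\eeq
We integrate this against Eq.~\eqref{area} over $0<c<v$, with $|d\zeta^2|=2c\,dc$. Since $\int_0^vc(v-c)^2dc=v^4/12$,
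\beq
n_{\rm in}\ge\frac{v^2}{3}\,\frac{\beta_*Q}{\Gamma_a^2}.
\label{causal}
\eeq
This bound does not depend on $M$. For a single relaxation rate, $\Gamma_a=\Gamma$ and $Q=\Gamma n$, it reads $n_{\rm in}/n\ge v^2\beta_*/3\Gamma$. At $v\to1$ this is one third of the result in Eq.~\eqref{fast}.
\\

\noindent{\bf Residual annihilation}
We return to fast walls. The leaked particles are concentrated in sheets along the faces, so they may annihilate even if their mean density is small. The two shells deposit $N_f=2\zeta\epsilon N$ particles per unit face area. Together with Eq.~\eqref{area}, this reproduces Eq.~\eqref{eps}.

We model the later evolution as follows. The particles come to rest in a uniform radiation bath of temperature $T_{\rm rh}/a$, with scale factor $a=1$ at reheating. They diffuse with coefficient $D=\delta\,a/T_{\rm rh}$, where $\delta\gg1$ in a weakly coupled plasma. The sheets are treated as isolated. The annihilation cross section is at most $u$ times the $s$-wave unitarity limit $4\pi/M^2v_{\rm rel}$~\cite{GK}, so its thermal average obeys
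\beq
\langle\sigma v_{\rm rel}\rangle\le\frac{4\sqrt\pi\,u\,a^{1/2}}{M^{3/2}T_{\rm rh}^{1/2}} .
\eeq
The comoving density $\tilde n$ across a sheet satisfies
\beq
\partial_t\tilde n=\frac{D}{a^2}\,\partial_Z^2\tilde n-\frac{\langle\sigma v_{\rm rel}\rangle}{a^3}\,\tilde n^2 .
\label{rd}
\eeq

Let $h$ be the solution without annihilation. For any initial profile, the heat kernel gives $h\le N_f/\sqrt{4\pi\Lambda}$, where $\Lambda=\int Da^{-2}dt$. Define $\theta(t)$ by $\theta=1$ at reheating and
\beq
\dot\theta=-\frac{\langle\sigma v_{\rm rel}\rangle}{a^3}\frac{N_f}{\sqrt{4\pi\Lambda}}\,\theta^2 .
\eeq
Then $\theta h$ is a subsolution of Eq.~\eqref{rd}, and the comparison principle gives $\tilde n\ge\theta h$. The surviving number per unit area is at least $N_f/(1+N_fK)$, where $K=\int dt\,\langle\sigma v_{\rm rel}\rangle a^{-3}(4\pi\Lambda)^{-1/2}$.

With $H$ evaluated at reheating, $dt=a\,da/H$ and $\Lambda=\delta(a-1)/T_{\rm rh}H$. Hence
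\beq
K\le\frac{2u}{M^{3/2}\sqrt{\delta H}}\int_1^\infty\!\frac{da}{a^{3/2}\sqrt{a-1}}=\frac{4u}{M^{3/2}\sqrt{\delta H}} .
\label{K}
\eeq
We sum over faces with Eq.~\eqref{area} and use $\zeta\le1$ in the denominator. The surviving comoving density is
\beq
n_\infty\ge\frac{\epsilon\beta_*N}{1+2\epsilon NK}\ge\frac12\min\Big(\epsilon\beta_*N,\ \frac{\beta_*}{2K}\Big).
\label{survive}
\eeq

\noindent{\bf Results}
We adopt the benchmark of CJS, with $g_\chi=2$, $g_*=106.75$ and $\rho_{\rm rad}(T_{\rm rh})\simeq\Delta V$, and write $\beta$ for $\beta_*$. Equation~\eqref{balance} gives
\begin{gather}
T_{\rm rh}=0.464\sqrt\gamma\,T,\qquad H=0.735\,\gamma T^2/M_{\rm Pl},\nonumber\\
n/s=0.0435\,\gamma^{-3/2},
\end{gather}
where $s$ is the entropy density after reheating and $M_{\rm Pl}=2.44\times10^{18}$\,GeV. The observed abundance is $Mn_{\rm DM}/s=0.44$\,eV~\cite{Planck}. The single-wall term reproduces it when
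\beq
w=1.0\times10^{-8}\,\gamma^{3/2}\,\frac{\rm GeV}{M}.
\label{band}
\eeq
This is the filtering band of CJS. On it, $x\le62$ for $\gamma\ge10$ and $M\le M_{\rm Pl}$.

We parametrize the absorption rate by
\beq
\Gamma(k)=\kappa\,T\,(T/k)^\nu .
\eeq
Two-body reactions with a constant amplitude ${\cal M}$ on $g_b$ bath states give $\nu=1$ and $\kappa=g_b|{\cal M}|^2/64\pi^3$. Hard splitting through gauge interactions gives $\nu=1/2$ up to logarithms~\cite{BMSS}. We treat $\kappa$ as an input, with $\kappa\le1$ at weak coupling. Using $T=M/2\gamma x$ in Eq.~\eqref{fast}, the fraction that leaks through walls of fixed speed is
\beq
r\equiv\frac{\beta N}{n}=0.368\,C_\nu\,\frac{(4\gamma^2)^\nu}{\kappa x}\,\frac{\beta}{H}\,\frac{M}{M_{\rm Pl}} .
\label{r}
\eeq
Here $C_\nu=\int_0^\infty y^{1+\nu}e^{-y}dy$, so $C_1=2$ and $C_{1/2}=1.33$.

Table~\ref{tab} compares the two terms on the band. The collision term is larger by many orders of magnitude, even with the smallest $\epsilon$ allowed by Eq.~\eqref{eps}.

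\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M$ [GeV] & $x$ & $w$ & $r/w$ & $r/(x^2w)$\\ \hline
$10^{6}$ & 31.2 & $9\times10^{-13}$ & $1.7\times10^{5}$ & $1.8\times10^{2}$\\
$10^{8}$ & 36.0 & $9\times10^{-15}$ & $1.5\times10^{9}$ & $1.2\times10^{6}$\\
$10^{10}$ & 40.7 & $9\times10^{-17}$ & $1.3\times10^{13}$ & $8\times10^{9}$
\end{tabular}
\end{ruledtabular}
\caption{Equations~\eqref{band} and \eqref{r} for $\gamma=20$, $\beta/H=100$, $\nu=1$ and $\kappa=10^{-2}$. The last two columns give $n_{\rm col}/n_{\rm wall}$ before residual annihilation: its value for walls of fixed speed, and its lower bound with deceleration.}
\label{tab}
\end{table}

A point on the band is viable only if $n_\infty$ does not exceed the observed density. By Eq.~\eqref{survive}, one of the two entries in the minimum must then be at most twice that density.

The first entry requires $r\le2x^2w$. Since $k\gg T$, the case $\nu=1/2$ has the faster absorption and gives the weaker limit. Eliminating $\gamma$ with Eq.~\eqref{band}, we find
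\beq
\Big(\frac{M}{\rm GeV}\Big)^{5/3}\le2.3\times10^{13}\,x^3w^{1/3}\,\frac{\kappa H}{\beta}.
\eeq
The function $x^3w^{1/3}$ peaks where $x^2=9(1+x)$, at $x=9.9$, and its maximum is $79$. For every $\gamma$ on the band, therefore,
\beq
M\le M_1=1.4\times10^{9}\,{\rm GeV}\,\Big(\frac{\kappa H}{\beta}\Big)^{3/5}.
\eeq
For $\nu=1$ the same condition gives the stronger limit $M\le1.3\times10^5\,{\rm GeV}\,(\kappa x^3H/\sqrt\gamma\,\beta)^{1/2}$.

For the second entry we use Eq.~\eqref{K}, with $H=3.42\,T_{\rm rh}^2/M_{\rm Pl}$ and $s=46.8\,T_{\rm rh}^3$. The reheating temperature cancels:
\beq
\frac{M\beta}{2Ks}\ge0.0169\,\frac{\sqrt\delta}{u}\,\frac{\beta}{H}\,\frac{M^{5/2}}{M_{\rm Pl}^{3/2}} .
\eeq
This can be below $0.88$\,eV only if
\beq
M\le M_2=1.3\times10^{8}\,{\rm GeV}\,\Big(\frac{uH}{\sqrt\delta\,\beta}\Big)^{2/5}.
\eeq

Filtering by fast walls thus requires $M\le\max(M_1,M_2)$. For $\kappa\le1$, $u\le1$, $\delta\ge1$ and $\beta/H\ge10$, we obtain
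\beq
\boxed{\;M\lesssim4\times10^{8}\ {\rm GeV}.\;}
\label{limit}
\eeq
For $\nu=1$ the limit improves to $5\times10^7$\,GeV, and is set by $M_2$.
\\

\noindent{\bf Discussion}
The abundance of filtered DM is not determined by a single wall. Each wall carries a shell of reflected particles, and part of this shell is delivered to the neighbouring bubble. The resulting fraction is of order $\beta/\Gamma$, reduced by at most $x^2$ through deceleration. It reintroduces the ratio of the expansion rate to an interaction rate that controls freeze-out, and an upper limit on the mass returns with it. Since this term is proportional to $\beta$, it also ties the abundance to the quantity that sets the peak frequency of the gravitational waves.

The limit~\eqref{limit} applies where the exponential term supplies the observed density and the reflected particles are absorbed, $r\ll1$. It does not constrain DM whose abundance is set by dilution alone~\cite{HST}. Nor does it exclude larger masses at values of $x$ far above the band, where the leak itself would be the source of DM.

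Our results are conditional on (i)--(iii), and the mass limit also on Eq.~\eqref{rd}, which omits bulk flows. Like Eq.~\eqref{wall}, they neglect the heating of the plasma ahead of the wall. Assumption (iii) could fail if the dense rear of the shell, or the colliding fluid, restored the symmetric phase for long enough to absorb the leaked particles. CJS estimate the peak fluid temperature as $\sqrt2\,[\Delta V/\rho_{\rm rad}(T)]^{1/2}T$. This lies below the critical temperature, about $(8\gamma^2)^{1/4}T$ in their benchmark, only for $\gamma\lesssim30$. If the collision region does melt, it must undergo the transition again, and neither Eq.~\eqref{wall} nor Eq.~\eqref{main} gives the final abundance.

For slow walls we have derived only Eq.~\eqref{causal}, which assumes a constant speed. Trapped particles may stall such walls, so we claim no mass limit in that case. The stalling of slow walls and the melting of the collision region remain to be studied.

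\end{document}
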